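\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]

\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}}
\newcommand{\GF}{\mathop{\mathrm{GF}}}
\newcommand{\GL}{\mathop{\mathrm{GL}}}

\begin{document}

\title{Sharp bounds in Hall's theorem on finite-by-nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of P.~Hall says that, if the term $\gamma_{k+1}(G)$ of the lower
central series of a group $G$ is finite, then the term $Z_{2k}(G)$ of the upper
central series has finite index. We find how large this index can be.
With logarithms to base~$2$, we prove:
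\begin{itemize}\itemsep0pt
\item If $|G':G'\cap Z(G)|=n$, then $|G:Z_2(G)|\le n^{(3+\log n)/2}$.
Equivalently, the centre of a capable group with derived group of order $n$ has
index at most $n^{(3+\log n)/2}$. The bound is attained whenever $n$ is a power
of~$2$. The previous bound, due to Podoski and Szegedy, was $n^{2\log n}$.
\item Subject to $|\gamma_{k+1}(G)|\le n$, the largest value of $|G:Z_{2k}(G)|$
is $n^{\Theta(\log n)}$ for $k=2$, but $n^{\Theta((\log n)^2)}$ for each
$k\ge3$.
\item The upper bound $n^{4(\log n)^2}$ holds for all $k$ at once.
\end{itemize}
The paper ends with some open problems.
\end{abstract}

\section{Introduction}

A group is \emph{capable} if it is isomorphic to $G/Z(G)$ for some group $G$.
It is \emph{finite-by-nilpotent} if some term of its lower central series is
finite. Groups in this paper may be infinite, and logarithms are to base $2$
unless another base is shown.

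Schur proved that a group whose centre has finite index has finite derived
group. Infinite extraspecial groups show that the converse is false. In 1956,
Philip Hall~\cite{hall} found a substitute for it: if $\gamma_{k+1}(G)$ is
finite, then so is $|G:Z_{2k}(G)|$. Our subject is the problem of finding the
best bound for this index.

Most of the work on the problem concerns $k=1$. Explicit bounds in terms of
$|G'|$ were given by Macdonald~\cite{macdonald} and by Podoski and
Szegedy~\cite{ps02}. Isaacs~\cite{isaacs} showed that, for a finite capable
group $H$, the index $|H:Z(H)|$ is bounded in terms of $|H'|$. Podoski and
Szegedy~\cite{ps05} covered both situations by proving that
\[|G:Z_2(G)|\le n^{2\log n},\qquad\hbox{where }n=|G':G'\cap Z(G)|,\]
and later gave bounds involving the rank of the derived group~\cite{ps10}.
Their exponent has the right order of magnitude. The best constant was left
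open, and in particular the question whether there is a bound of the form
$n^{\frac12\log n+c}$. (This question is recalled from~\cite{ps05}; we have not
been able to check its wording there.) For capable groups $H$ of exponent $p$
in which $H'=Z(H)$ has order $p^a$, Heineken and Nikolova~\cite{hn} had already
obtained $|H:Z(H)|\le p^{a(a+3)/2}$.

In Section~\ref{s:capable} we answer the question affirmatively, with the best
possible value $c=3/2$. More precisely, Theorem~\ref{t:main} shows that the
formula of Heineken and Nikolova holds for \emph{every} capable group whose
derived group has finite order $n>1$, if we take $p$ to be the least prime
divisor of $n$ and $a=\log_pn$.

For $k\ge2$, Hall's argument gives a bound depending on both $k$ and
$n=|\gamma_{k+1}(G)|$. Casolo, Dardano and Rinauro~\cite{cdr} showed that the
dependence on $k$ can be removed, and Fern\'andez-Alcober and Morigi~\cite{fam}
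proved finiteness under a weaker hypothesis. We know of no earlier determination
of the order of growth for any $k\ge2$. We find it in Section~\ref{s:higher}:
the logarithm of the largest index is quadratic in $\log n$ for $k=2$, and cubic
for every $k\ge3$ (Theorem~\ref{t:higher}). The reason for the exponent $3$ is
that positive integers which are at most $k$ and have sum $2k$ can always be
sorted into three sets with sum at most $k$. Two sets always suffice only when
$k\le2$.

Our reduction to finite groups follows the paper of Ara\'ujo, Cameron, Casolo and
Matucci~\cite{accm} on \emph{integrals}, that is, groups with a prescribed
derived group. They replace an integral by a finite one by keeping finitely
many commutators and then passing to a quotient \cite[Theorem~2.2]{accm}. When
the prescribed group is centreless, they observe that its centraliser meets it
trivially and so is central; what is left is a group of automorphisms, which is
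counted by its effect on generators \cite[Lemma~5.2 and Corollary~5.4]{accm}.
We use the first idea in Section~\ref{s:prelim}. We then work with one chief
factor at a time. An argument resembling the second idea deals with the
non-central factors
(Section~\ref{s:noncentral}). A central factor gives a space of multilinear
forms instead, whose dimension is estimated in Section~\ref{s:central}. The
lower bounds are in Section~\ref{s:exs}.

Two other borrowed ideas should be mentioned. The use of the Hall--Witt identity
on the centraliser of $G'$ goes back to Hall and recurs in the later papers on
the case $k=1$. Counting dimensions by a set of monomials closed under division
is due to Macaulay~\cite{macaulay}. The classification of finite simple groups
is not used.

\section{Preliminaries}
\label{s:prelim}

Here we fix notation and reduce the problem to finite groups. We write
$[x,y]=x^{-1}y^{-1}xy$; longer commutators are left-normed. We put $Z_j(G)=1$
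for $j\le0$, and
\[\nu(G)=|G':G'\cap Z(G)|=|(G/Z(G))'|.\]
The function $f(x)=x(x+3)/2$ is increasing for $x\ge0$ and satisfies
\begin{equation}
f(a)-f(a-m)=f(m)+m(a-m).
\label{e:f}
\end{equation}

We use the following standard facts (see \cite{robinson} for the first and
third, and \cite{gorenstein} for the second).
\begin{itemize}\itemsep0pt
\item[(F1)] If $X_j$ ($j\in\mathbb{Z}$) are normal subgroups of $G$ with
$[X_j,G]\le X_{j-1}$ for all $j$, then $[X_j,\gamma_i(G)]\le X_{j-i}$ for all
$j$ and all $i\ge1$.
\item[(F2)] Let a finite $q'$-group $T$ act on a finite $q$-group $P$, and let
$M$ be a $T$-invariant normal subgroup of $P$. If $T$ acts trivially on the
factors of an invariant normal series of $P/M$, then $P=MC_P(T)$.
\item[(F3)] A finitely generated nilpotent-by-finite group is residually finite.
\end{itemize}

\begin{lemma}
Let $S$ be a section of $G$. If $\nu(G)$ is finite, then $\nu(S)$ divides it.
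If $\gamma_{k+1}(G)$ is finite, then $|\gamma_{k+1}(S)|$ divides its order.
\label{l:section}
\end{lemma}

\begin{proof}
The group $S/Z(S)$ is a section of $G/Z(G)$. Each term of the lower central
series of a section is a section of the corresponding term for the whole group.
\end{proof}

The next result adapts the proof of \cite[Theorem~2.2]{accm}.

\begin{prop}
Suppose that some term of the lower central series of $G/Z(G)$ is finite. Let
$j$ and $N$ be positive integers with $|G:Z_j(G)|\ge N$. Then $G$ has a finite
section $S$ with $|S:Z_j(S)|\ge N$.
\label{p:finite}
\end{prop}

\begin{proof}
In $G/Z(G)$, the centraliser of a finite term of the lower central series is
nilpotent and has finite index. So $G$ is nilpotent-by-finite.

Choose $g_1,\ldots,g_N$ in distinct cosets of $Z_j(G)$. For each pair $u\ne v$,
choose a non-trivial commutator of the form $[g_u^{-1}g_v,x_1,\ldots,x_j]$. Let
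$H$ be generated by the $g_u$ and all the entries of these commutators. By (F3),
the commutators remain non-trivial in some finite quotient $S$ of $H$. The
images of the $g_u$ then lie in distinct cosets of $Z_j(S)$.
\end{proof}

\section{Some examples with large index}
\label{s:exs}

We begin with $k=1$. The order of growth in this case was known, and the
following example is included to show that our bound is exact for every prime,
including $2$.

\begin{prop}
For every prime $p$ and integer $a\ge1$, there is a finite $p$-group $G$ with
$\nu(G)=p^a$, $|G'|=p^{a+1}$ and $|G:Z_2(G)|=p^{a(a+3)/2}$.
\label{p:ex1}
\end{prop}

\begin{proof}
Let $B=\GF(p)[t_1,\ldots,t_a]/(t_1,\ldots,t_a)^3$, and let
$A=A_0\oplus A_1\oplus A_2$ be the dual $B$-module, where $A_j$ is dual to the
space of forms of degree $j$. The summands have dimensions $1$, $a$ and
$a(a+1)/2$. For $j=1,2$, the maps $t_i:A_j\to A_{j-1}$ have zero common kernel,
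and their images span $A_{j-1}$.

Let $T=(C_{p^2})^a$ act on $A$, its $i$th generator $g_i$ acting as $1+t_i$.
This is possible since $(1+t_i)^{p^2}=1$ in $B$. Put $G=A\rtimes T$. Then
$G'=A_0\oplus A_1$ and $G'\cap Z(G)=A_0$, so $Z_2(G)/A_0=Z(G/A_0)$.

The fixed points of $T$ on $A/A_0$ form the image of $A_1$. The element
$\prod g_i^{e_i}$ acts on $A/A_0$ as $1+\sum e_it_i$, which is the identity if
and only if $p$ divides every $e_i$. Hence $Z(G/A_0)$ has index
$|A_2|\,p^a=p^{a(a+3)/2}$.
\end{proof}

For larger $k$ we use polynomial functions in variables of different weights.

\paragraph{Construction:}
Let $k\ge2$ and $r\ge1$. If $k=2$, put $s=2$ and $(w_1,w_2)=(2,2)$. If $k\ge3$,
put $s=3$ and $(w_1,w_2,w_3)=(k-1,k-1,2)$. In both cases $2\le w_c\le k$, the
$w_c$ have sum $2k$, and any two of them have sum greater than~$k$.

Let $P_l$ be the space of functions $\mathbb{Z}\to\GF(2)$ spanned by
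$\binom{u}{0},\ldots,\binom{u}{l}$, with $P_l=0$ for $l<0$. These are the
reductions of the integer-valued polynomials of degree at most $l$. So $P_l$ is
invariant under translation, $P_lP_{l'}\subseteq P_{l+l'}$, and the difference
operator maps $P_l$ onto $P_{l-1}$.

Let $\Omega=\mathbb{Z}\times\GF(2)^{sr}$, with coordinates $u$ and $z_{c,i}$ for
$1\le c\le s$ and $1\le i\le r$. Let $T$ be the group of permutations of
$\Omega$ of the form
\[u\mapsto u+e,\qquad z_{c,i}\mapsto z_{c,i}+\phi_{c,i}(u)
\qquad(e\in\mathbb{Z},\ \phi_{c,i}\in P_{w_c-1}).\]
This is the split extension of $\bigoplus_{c,i}P_{w_c-1}$ by $\mathbb{Z}$ acting
by translation, so $\gamma_j(T)=\bigoplus_{c,i}P_{w_c-j}$ for $j\ge2$. Thus
$\gamma_{k+1}(T)=1$, and the permutation $\epsilon_{c,i}$ which adds $1$ to
$z_{c,i}$ lies in $\gamma_{w_c}(T)$.

Consider the functions $\binom{u}{l}\mu$ on $\Omega$, where $\mu$ is a product
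of coordinates $z_{c,i}$ containing at most one factor for each $c$. The
\emph{weight} of such a function is $l$ plus the sum of the $w_c$ over the
factors of $\mu$. Let $A_j$ be the span of those of weight at most
$\min(j,2k)$, and put $A=A_{2k}$. A translation of $u$ changes
$\binom{u}{l}\mu$ by terms of smaller weight. The same is true of an element of
$T$ with $e=0$, since each new term has at least one factor $z_{c,i}$ replaced
by a member of $P_{w_c-1}$. So $T$ acts on $A$, and $[A_j,T]\le A_{j-1}$. We
put $G=A\rtimes T$.

\begin{prop}
For the group just constructed:
\begin{enumerate}\itemsep0pt
\item[(a)] if $k=2$, then $|\gamma_3(G)|\le2^{2r+3}$ and
$|G:Z_4(G)|\ge2^{r^2}$;
\item[(b)] if $k\ge3$, then $|\gamma_{k+1}(G)|\le2^{(k+3)r+k+1}$ and
$|G:Z_{2k}(G)|\ge2^{r^3}$.
\end{enumerate}
\label{p:ex2}
\end{prop}

\begin{proof}
By (F1), $[A,\gamma_{j+1}(T)]\le A_{2k-j-1}$. So the subgroups
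$A_{2k-j}\gamma_{j+1}(T)$, for $j\ge0$, form a descending central series of $G$,
and $\gamma_{k+1}(G)\le A_k$. In a function $\binom{u}{l}\mu$ of weight at most
$k$, the product $\mu$ has at most one factor. Hence
\[\dim A_k\le k+1+r\sum_{c=1}^s(k+1-w_c),\]
which gives the stated bounds for $|\gamma_{k+1}(G)|$.

Now let $y$ be the sum of a non-empty set of the $r^s$ products
$z_{1,i_1}\cdots z_{s,i_s}$. If $z_{1,i_1}\cdots z_{s,i_s}$ occurs in $y$, then
$[y,\epsilon_{1,i_1},\ldots,\epsilon_{s,i_s}]$ is the non-zero constant
function. Since $\epsilon_{c,i}\in\gamma_{w_c}(G)$ and $\sum w_c=2k$, it follows
from (F1) that $y\notin Z_{2k}(G)$. So these products span a subgroup of order
$2^{r^s}$ which meets $Z_{2k}(G)$ trivially.
\end{proof}

\section{Non-central chief factors}
\label{s:noncentral}

In this section and the next, $G$ is a finite group and $M$ is a minimal normal
subgroup of $G$. We write $Z_j=Z_j(G)$, and for $j\ge0$ we define $Y_j$ by
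\[Y_j/M=Z_j(G/M).\]
Clearly $Z_j\le Y_j$. Our task is to bound $|Y_j:Z_j|$, the amount by which the
$j$th centre grows when $M$ is factored out. The following observation
resembles \cite[Lemma~5.2]{accm}.

\begin{lemma}
If $D\unlhd G$, $D\le Y_j$ and $D\cap M=1$, then $D\le Z_j$.
\label{l:avoid}
\end{lemma}

\begin{proof}
The subgroup $[D,G,\ldots,G]$, with $j$ copies of $G$, lies in $D\cap M$.
\end{proof}

Let $K$ be the last term of the lower central series of $G$. If $M$ is not
central, then $M=[M,G]\le K$ and $M\cap Z(G)=1$. So $|M|$ divides
$|K:K\cap Z(G)|$.

\begin{prop}
Suppose that $M$ is not central. Let $p$ be a prime such that no smaller prime
divides $|K:K\cap Z(G)|$. Let $a$ and $m$ be real numbers with
$|K:K\cap Z(G)|\le p^a$ and $|M|=p^m$. Then, for every $j\ge1$,
\[\log_p|Y_j:Z_j|\le f(a)-f(a-m).\]
\label{p:noncentral}
\end{prop}

\begin{proof}
Put $Y=Y_j$ and $D=C_Y(M)$; both are normal in $G$. Note that $m\le a$. By
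(\ref{e:f}), the bound to be proved is $f(m)+m(a-m)$.

\subparagraph{Case 1:} $M$ is non-abelian. Then $D\cap M=1$, so $D\le Z_j$ by
Lemma~\ref{l:avoid}, and $|Y:Z_j|\le|\Aut(M)|$. By the Odd-Order Theorem, $|M|$
is even, so $p=2$.

By Burnside's theorem that groups whose order has at most two prime divisors
are soluble, some prime $\ell\ge5$ divides $|M|$. By minimality, $M$ is
generated by its elements of order $\ell$. Choose generators of order $\ell$
one at a time, each outside the subgroup generated by its predecessors. Each
choice multiplies the order of that subgroup by at least $\ell$, so at most
$\log_5|M|\le m/2$ generators are needed. Counting their possible images gives
$\log|\Aut(M)|\le m^2/2<f(m)$.

\subparagraph{Case 2:} $M$ is elementary abelian of order $q^e$, with $q$ prime.
Then $q\ge p$, so $e\le m$. Put $D_1=C_D(K)$. We estimate $|Y:D|$, $|D:D_1|$ and
$|D_1Z_j:Z_j|$ in turn.

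Since $M\le D$, the group $Y/D$ is nilpotent. Its Sylow $q$-subgroup is normal
in $G/D$ and has a non-trivial fixed point on $M$. By minimality it fixes all of
$M$, and so is trivial. Thus $Y/D$ is a $q'$-subgroup of $\GL(e,q)$, and
\begin{equation}
|Y:D|\le\prod_{i=1}^e(q^i-1)<|M|^{(e+1)/2}\le|M|^{(m+1)/2}.
\label{e:one}
\end{equation}

Applying (F1) to $G/M$ gives $[Y,K]\le M$. So each element of $K$ has at most
$|M|$ conjugates under $D$. Now $D$ centralises $M(K\cap Z(G))$. The index of
this subgroup in $K$ is at most $p^{a-m}$ and has no prime divisor less than
$p$, so $K$ is generated by this subgroup and at most $a-m$ further elements.
Hence
\begin{equation}
|D:D_1|\le|M|^{a-m}.
\label{e:two}
\end{equation}

Finally we claim that $D_1\le MZ_j$. If $D_1\cap M=1$, this is
Lemma~\ref{l:avoid}. Otherwise $M$ is a central subgroup of $D_1$ with nilpotent
quotient. So $D_1=P\times P_0$, where $P$ is a $q$-group and $P_0$ a $q'$-group,
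and $P_0\le Z_j$ by Lemma~\ref{l:avoid}. The nilpotent group $G/K$ acts on $P$
by conjugation; let $T$ be its Hall $q'$-subgroup. As $P/M\le Z_j(G/M)$, fact
(F2) gives $P=MC_P(T)$. If $T$ centralised $M$, then $G$ would act on $M$ as a
$q$-group, and $M$ would be central. So the normal subgroup $C_P(T)$ of $G$
meets $M$ trivially, and lies in $Z_j$ by Lemma~\ref{l:avoid}. The claim
follows.

Thus $|D_1Z_j:Z_j|\le|M|$. With (\ref{e:one}) and (\ref{e:two}), this gives
\[\log_p|Y:Z_j|<\frac{m(m+1)}{2}+m(a-m)+m=f(m)+m(a-m).\qedhere\]
\end{proof}

\section{Central chief factors}
\label{s:central}

Now suppose that $M$ is central, of prime order $q$. Put $Y_j=1$ for $j<0$.
Then, for every integer $j$,
\begin{equation}
[Y_j,G]\le Y_{j-1}\le Z_j\le Y_j.
\label{e:interlace}
\end{equation}
So $E_j=Y_j/Z_j$ is an abelian group on which $G$ acts trivially. We write it
additively. Note that $E_0=M$, and that $E_j=0$ for $j<0$.

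Write $\gamma_i=\gamma_i(G)$ and $L_i=(\gamma_i/\gamma_{i+1})\otimes\GF(q)$.
Commutation makes $L=\bigoplus_{i\ge1}L_i$ a finite-dimensional graded Lie
algebra over $\GF(q)$.

\begin{lemma}
The group $E=\bigoplus E_j$ is a vector space over $\GF(q)$. The maps
$(y,g)\mapsto[y,g]$, for $y\in Y_j$ and $g\in\gamma_i$, make it a right
$L$-module with $E_jL_i\subseteq E_{j-i}$. If $j\ge1$ and $0\ne v\in E_j$, then
$vL_1\ne0$.
\label{l:module}
\end{lemma}

\begin{proof}
By (F1) and (\ref{e:interlace}), we have $[Y_j,\gamma_i]\le Y_{j-i}$, while
$[Z_j,\gamma_i]$ and $[Y_j,\gamma_{i+1}]$ lie in $Z_{j-i}$. Since $G$ acts
trivially on $E_{j-i}$, the identities $[yy',g]=[y,g]^{y'}[y',g]$ and
$[y,gg']=[y,g'][y,g]^{g'}$ show that commutation induces a biadditive map
$E_j\times\gamma_i/\gamma_{i+1}\to E_{j-i}$.

Let $v=yZ_j\in E_j$, $g\in\gamma_i$ and $h\in\gamma_l$. The three factors in the
Hall--Witt identity
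\[[y,g^{-1},h]^g\,[g,h^{-1},y]^h\,[h,y^{-1},g]^y=1\]
lie in $Y_{j-i-l}$. They represent $-(vg)h$, $v[g,h]$ and $(vh)g$ respectively.
So $v[g,h]=(vg)h-(vh)g$, which is the module law.

If $j\ge1$ and $vg=0$ for all $g\in\gamma_1$, then $[y,G]\le Z_{j-1}$, and so
$v=0$. Since $qE_0=0$, it follows by induction that $qE_j=0$ for all $j$. Hence
the action factors through $L$.
\end{proof}

For the second centre we need an exact estimate.

\begin{prop}
Let $p$ be a prime such that no smaller prime divides $\nu(G)$. Define real
numbers $a$ and $m$ by $\nu(G)=p^a$ and $\nu(G/M)=p^{a-m}$. Then
\[\log_p|Y_2:Z_2|\le f(a)-f(a-m).\]
\label{p:central1}
\end{prop}

\begin{proof}
Put $R=G'\cap Y_1$. Then $\nu(G/M)=|G':R|$, so $|R:R\cap Z_1|=p^m$. Also
$[Y_2,G]\le R$. If $m=0$, then $R\le Z_1$ and $Y_2=Z_2$. So assume that $m>0$.

Commutation gives a bimultiplicative map $R\times G\to M$, with kernels
$R\cap Z_1$ and $C_G(R)$. So $R/(R\cap Z_1)$ and $V=G/C_G(R)$ are dual vector
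spaces over $\GF(q)$. Let $r$ be their dimension. Then $q^r=p^m$ divides
$\nu(G)$, so $q\ge p$ and $1\le r\le m$.

By (F1), $[Y_2,G']\le M$. So, if $D=C_{Y_2}(G')$, then $Y_2/D$ embeds in
$\Hom(G'/(G'\cap Z_1),M)$. Since $M$ is cyclic, $|Y_2:D|\le p^a$.

For $y\in Y_2$, define $\beta_y:G\times G\to M$ by $\beta_y(g,h)=[y,g,h]$. By
Lemma~\ref{l:module}, $\beta_y$ is bimultiplicative, the map $y\mapsto\beta_y$
is a homomorphism with kernel $Z_2$, and
\[\beta_y(g,h)\beta_y(h,g)^{-1}=[y,[g,h]].\]
So $\beta_y$ is symmetric when $y\in D$. Moreover $\beta_y(g,h)=1$ for
$h\in C_G(R)$, since $[y,g]\in R$. Hence, for $y\in D$, the map $\beta_y$ comes
from a symmetric bilinear form on $V$. There are
$q^{r(r+1)/2}\le p^{m(m+1)/2}$ such forms. As $1\le m\le a$, we obtain
\[\log_p|Y_2:Z_2|\le a+\frac{m(m+1)}{2}=f(m)+(a-m)\le f(m)+m(a-m).\]
Now apply (\ref{e:f}).
\end{proof}

For higher centres, the Poincar\'e--Birkhoff--Witt theorem takes over the role
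of symmetry.

\begin{prop}
Let $k\ge1$. For $0\le j\le k$, define $r_j$ by
\[|\gamma_{k+1}\cap Y_j:\gamma_{k+1}\cap Z_j|=q^{r_j}.\]
Then
\[\dim E_{2k}\le\sum_{j=0}^{k-1}r_j\dim L_{2k-j}
+\sum_{\substack{0\le j_1,j_2,j_3\le k\\ j_1+j_2+j_3=2k}}r_{j_1}r_{j_2}r_{j_3}.\]
If $k=2$, the second sum can be replaced by $r_2^2$.
\label{p:centralk}
\end{prop}

\begin{proof}
Let $U=\bigoplus_{i\ge0}U_i$ be the universal enveloping algebra of $L$, graded
so that $L_i\subseteq U_i$. We say that elements of $U_i$ have \emph{weight}
$i$. For $0\le j\le2k$, put
\[N_j=E_{2k}U_{2k-j}\subseteq E_j,\qquad J_j=\{u\in U_j:N_ju=0\}.\]
Every element of $N_j$ has a representative in $\gamma_{2k-j+1}\cap Y_j$, so
\begin{equation}
\dim N_j\le r_j\qquad(0\le j\le k).
\label{e:N}
\end{equation}
By the last part of Lemma~\ref{l:module}, no non-zero element of $N_j$ is killed
by $U_j$. Since $\dim E_0=1$, the pairing $N_j\times U_j\to E_0$ shows that
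$\dim N_j=\dim U_j/J_j$. Also, when $i+j\le2k$, we have
$N_{i+j}U_i\subseteq N_j$, and so $U_iJ_j\subseteq J_{i+j}$.

Take a basis $x_1,\ldots,x_d$ of $L$ consisting of homogeneous elements. By the
Poincar\'e--Birkhoff--Witt theorem, the monomials
$x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$ form a basis of $U$. Moreover,
$x^\beta x^\alpha-x^{\alpha+\beta}$ is a combination of monomials shorter than
$x^{\alpha+\beta}$, where the length of $x^\alpha$ is $\sum\alpha_i$. Order the
monomials by length, and those of equal length lexicographically by exponents.
If $u$ has greatest monomial $x^\alpha$, then $x^\beta u$ has greatest monomial
$x^{\alpha+\beta}$.

Call a monomial of weight $j\le2k$ \emph{standard} if it is not the greatest
monomial of any non-zero element of $J_j$. The number of standard monomials of
weight $j$ is $\dim U_j/J_j=\dim N_j$. Since $U_iJ_j\subseteq J_{i+j}$, if
$x^{\alpha+\beta}$ is standard then so is $x^\alpha$. In other words, regarding
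a monomial as a multiset of basis elements, every submultiset of a standard
monomial is standard.

As $N_{2k}=E_{2k}$, it remains to count the standard monomials of weight $2k$.
There are two kinds.
\begin{itemize}\itemsep0pt
\item Suppose that the monomial contains a basis element of weight $2k-j$ with
$0\le j<k$. Removing it leaves a standard monomial of weight $j$. By
(\ref{e:N}), the first sum bounds the number of these monomials.
\item Suppose that all its basis elements have weight at most $k$. Cut the
monomial into three pieces: the longest initial segment of weight at most $k$,
the next basis element, and the rest (possibly empty). The first two pieces have
total weight greater than $k$, so all three are standard monomials of weight at
most $k$. By (\ref{e:N}), the second sum bounds the number of these monomials.
\end{itemize}
If $k=2$, a monomial of the second kind has weights $(2,2)$, $(2,1,1)$ or
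$(1,1,1,1)$. So it is the union of two standard monomials of weight $2$, and
there are at most $r_2^2$ of them.
\end{proof}

\section{Capable groups}
\label{s:capable}

We can now settle the case $k=1$.

\begin{theorem}
Let $G$ be a group for which $n=|G':G'\cap Z(G)|$ is finite. Let $p$ be a prime
such that no smaller prime divides $n$ (for example, $p=2$). Then
\[|G:Z_2(G)|\le n^{(3+\log_pn)/2}.\]
Whenever $n$ is a power of $p$, equality holds for some finite $p$-group.
\label{t:main}
\end{theorem}

\begin{proof}
The last statement is Proposition~\ref{p:ex1} (and is trivial for $n=1$). For
the inequality, Lemma~\ref{l:section} and Proposition~\ref{p:finite} allow us to
assume that $G$ is finite. Put $a=\log_pn$. We show that
$\log_p|G:Z_2(G)|\le f(a)$ by induction on $|G|$, the case $G=1$ being clear.

Let $M$ be a minimal normal subgroup of $G$. We claim that there is a real
number $m$ with $0\le m\le a$ such that
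\[\nu(G/M)\le p^{a-m}\qquad\hbox{and}\qquad\log_p|Y_2:Z_2|\le f(a)-f(a-m).\]
If $M$ is central, this is Proposition~\ref{p:central1}. If not, take
$m=\log_p|M|$. Then $M\le G'\cap Y_1$ and $M\cap Z(G)=1$, so
$\nu(G/M)=|G':G'\cap Y_1|\le n/|M|$. Since $K\le G'$, the index $|K:K\cap Z(G)|$
divides $n$, and Proposition~\ref{p:noncentral} gives the second inequality.

By Lemma~\ref{l:section}, no prime less than $p$ divides $\nu(G/M)$. So the
inductive hypothesis for $G/M$ gives $\log_p|G:Y_2|\le f(a-m)$. Adding this to
the bound for $\log_p|Y_2:Z_2|$ finishes the proof.
\end{proof}

\begin{cor}
Let $H$ be a capable group whose derived group has finite order $n$. Then
$|H:Z(H)|\le n^{(3+\log n)/2}$. This bound is attained whenever $n$ is a power
of $2$.
\label{c:capable}
\end{cor}

\begin{proof}
If $H=G/Z(G)$, then $|H'|=\nu(G)$ and $|H:Z(H)|=|G:Z_2(G)|$.
\end{proof}

\begin{remark}
The Odd-Order Theorem was used only to exclude Case~1 of
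Proposition~\ref{p:noncentral} when $p$ is odd. It is not needed for
Corollary~\ref{c:capable} or for the next section. Also, the proof of that
proposition gives a strict inequality, so a finite group attaining the bound in
Theorem~\ref{t:main} is nilpotent.
\end{remark}

\section{Finite-by-nilpotent groups}
\label{s:higher}

Let $h_k(n)$ be the supremum of $|G:Z_{2k}(G)|$ over all groups $G$ with
$|\gamma_{k+1}(G)|\le n$. Theorem~\ref{t:main} and Proposition~\ref{p:ex1} show
that $h_1(n)=n^{\frac12\log n+O(1)}$. The remaining cases are as follows.

\begin{theorem}
Let $n\ge2$ and $a=\log n$.
\begin{enumerate}\itemsep0pt
\item[(a)] For every $k\ge1$, we have $\log h_k(n)\le4a^3$. Moreover,
$\log h_2(n)\le4a^2$.
\item[(b)] If $a\ge3$, then $\log h_2(n)\ge\lfloor(a-3)/2\rfloor^2$.
\item[(c)] If $k\ge3$ and $a\ge k+1$, then
$\log h_k(n)\ge\lfloor(a-k-1)/(k+3)\rfloor^3$.
\end{enumerate}
Thus $h_2(n)=n^{\Theta(\log n)}$, and $h_k(n)=n^{\Theta((\log n)^2)}$ for each
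fixed $k\ge3$.
\label{t:higher}
\end{theorem}

\begin{proof}
Parts (b) and (c) follow from Proposition~\ref{p:ex2}, taking $r$ to be the
integer part shown; they are trivial if this is zero.

For (a), let $\Gamma=\gamma_{k+1}(G)$ have order at most $n$. By
Lemma~\ref{l:section} and Proposition~\ref{p:finite}, we may assume that $G$ is
finite. Let
\[1=M_0<M_1<\cdots<M_t=\Gamma\]
be part of a chief series of $G$. For $j\ge0$, define $Z_{i,j}$ by
$Z_{i,j}/M_i=Z_j(G/M_i)$. These subgroups increase with both $i$ and $j$. Since
$Z_{t,2k}=G$, we have
\[\log|G:Z_{2k}(G)|=\sum_{i=0}^{t-1}d_i,\qquad
\hbox{where }d_i=\log|Z_{i+1,2k}:Z_{i,2k}|.\]
Call $i$ \emph{central} if $M_{i+1}/M_i$ is central in $G/M_i$.

Suppose that $i$ is not central, and put $a_i=\log|\Gamma:M_i|$. The last term
of the lower central series of $G/M_i$ lies in $\Gamma/M_i$. So
Proposition~\ref{p:noncentral}, with $p=2$, gives $d_i\le f(a_i)-f(a_{i+1})$.
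Hence the non-central $i$ contribute at most $f(a)$ in total.

For the central $i$, put $c(i,j)=\log|\Gamma\cap Z_{i,j}|$, and consider the
real intervals
\[I(i,j)=\bigl(c(i,j),\,c(i+1,j)\bigr]\subseteq(0,a].\]
Let $\delta(i,j)$ be the length of $I(i,j)$, and let
$b_l=\log|\gamma_l(G):\gamma_{l+1}(G)|$. Apply Proposition~\ref{p:centralk} to
$G/M_i$ and its central subgroup $M_{i+1}/M_i$, of order $q$ say. There we have
$r_j\le r_j\log q=\delta(i,j)$ and $\dim L_l\le b_l$. So
\begin{equation}
d_i\le\sum_{j=0}^{k-1}b_{2k-j}\,\delta(i,j)
+\sum_{\substack{0\le j_1,j_2,j_3\le k\\ j_1+j_2+j_3=2k}}
\delta(i,j_1)\delta(i,j_2)\delta(i,j_3).
\label{e:step}
\end{equation}
For each $j$ we have $\sum_i\delta(i,j)\le a$, and also $\sum_{l>k}b_l\le a$. So
the first sum in (\ref{e:step}), added over all central $i$, is at most $a^2$.

Each term of the second sum is the volume of a box
\[I(i,j_1)\times I(i,j_2)\times I(i,j_3)\subseteq(0,a]^3.\]
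We claim that all these boxes, over all central $i$, are pairwise disjoint. Take
two with different labels $(i;j_1,j_2,j_3)$ and $(i';j_1',j_2',j_3')$, where
$i\le i'$. Both triples have sum $2k$.
\begin{itemize}\itemsep0pt
\item If $i<i'$, choose $s$ with $j_s\le j_s'$. Then
$c(i+1,j_s)\le c(i',j_s')$.
\item If $i=i'$, choose $s$ with $j_s<j_s'$. Since $i$ is central,
(\ref{e:interlace}) gives $Z_{i+1,j_s}\le Z_{i,j_s+1}$. So again
$c(i+1,j_s)\le c(i',j_s')$.
\end{itemize}
In both cases $I(i,j_s)$ and $I(i',j_s')$ are disjoint, which proves the claim.
So the second sum in (\ref{e:step}), added over all central $i$, is at most
$a^3$. Since $a\ge1$,
\[\log|G:Z_{2k}(G)|\le a^3+a^2+f(a)\le4a^3.\]

If $k=2$, the second sum in (\ref{e:step}) can be replaced by $\delta(i,2)^2$,
and $\sum_i\delta(i,2)^2\le a^2$. So in this case the total is at most
$2a^2+f(a)\le4a^2$.
\end{proof}

\section{Open problems}

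Several questions remain.

\begin{problem}
Does $\log h_2(n)/(\log n)^2$ tend to a limit as $n\to\infty$? For $k\ge3$, does
$\log h_k(n)/(\log n)^3$? If so, what are the limits?
\end{problem}

\begin{problem}
Fern\'andez-Alcober and Morigi~\cite{fam} proved that $|G:Z_{2k}(G)|$ is finite
as soon as $|\gamma_{k+1}(G):\gamma_{k+1}(G)\cap Z_k(G)|$ is finite. For $k=1$,
Theorem~\ref{t:main} gives the sharp bound in terms of this smaller parameter.
What is the order of growth for $k\ge2$?
\end{problem}

\begin{problem}
Which finite groups attain the bound of Theorem~\ref{t:main}? What is the exact
maximum of $|G:Z_2(G)|$ when $\nu(G)$ is a given integer which is not a prime
power?
\end{problem}

\end{document}
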